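\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sA}{\mathsf A}
\newcommand{\cL}{\mathcal L}

\title{Bernstein- and Talagrand-type Inequalities from Exponential Mixing Alone,
with an Application to Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a $C^{1+\alpha}$ map of a closed manifold that preserves a smooth measure, and assume only
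that two-point correlations of Lipschitz functions decay exponentially. We prove that the median of
block averages along one orbit satisfies Bernstein's and Talagrand's inequalities, with the true
variance, at every confidence level, and with constants that do not depend on the observables. The map
may be invertible, and no hyperbolicity, Markov structure or multiple mixing is assumed. Both
inequalities follow from a theorem that compares an orbit with an independent sample, uniformly in the
time scale. As an application we obtain an oracle inequality and forecasting rates that differ from
the i.i.d.\ ones by a single logarithm.
\end{abstract}

\section{Introduction}

Optimal rates in non-parametric statistics rest on concentration inequalities that see the variance,
above all those of Bernstein and Talagrand. They bound deviations of order $\sigma\sqrt{\tau/n}$ with
probability $1-e^{-\tau}$, and they do so for observables and confidence levels that change with $n$.

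For dependent data such inequalities are known under the classical mixing conditions, see e.g.\
\cite{Sam,MPR}. Deterministic systems usually violate these conditions. What one knows about a chaotic
map is, as a rule, the decay of correlations between two regular observables. Under a hypothesis of
this kind, Steinwart and Anghel \cite{SA} proved consistency of a forecasting method. Hang and
Steinwart \cite{HS} then obtained a Bernstein-type inequality and nearly optimal learning rates for
$\mathcal C$-mixing processes, where one of the two observables is allowed to be merely integrable.
This strengthening carries their proof, because a product of arbitrarily many observations can be
treated as one test function. It also excludes every invertible system.

If both observables must be regular, that argument is lost: a product of $n$ observations has a
Lipschitz constant that is exponentially large in $n$. Sub-Gaussian bounds for invertible systems have
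therefore relied on extra structure, such as a Young tower \cite{CG} or a homogeneous action
\cite{KM}. The study of what exponential mixing implies by itself is recent. Dolgopyat, Kanigowski and
Rodriguez Hertz \cite{DKR} derived the Bernoulli property for smooth measures. They point out that
their method gives no quantitative bounds, since it depends on the multiplicative ergodic theorem.
Maldonado and O'Hare \cite{MO} obtain rates of multiple mixing by assuming tail bounds for Pesin sets.

In this work we show that, for a smooth invariant measure, exponential mixing alone gives
Bernstein's and Talagrand's inequalities, provided that the empirical mean is replaced by the median of
block averages. The reason is a comparison theorem. Roughly, every set of times of positive density
contains a proportional subset on which the orbit is dominated by an independent sample. Its proof is
finite-dimensional and uses neither Lyapunov exponents nor invariant manifolds. We then derive an oracle
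inequality and learning rates for all these systems. For ordinary averages we prove less, namely a
one-sided Bernstein-type bound and two-sided stretched exponential tails. Whether they always have
Gaussian tails is left open.

Section~\ref{sec:sys} describes the systems. Section~\ref{sec:ineq} states the inequalities and
compares them with earlier ones. Section~\ref{sec:learn} treats learning and forecasting, and
Section~\ref{sec:proofs} contains the proofs.

\section{Exponentially mixing systems}\label{sec:sys}

Let $M$ be a closed connected Riemannian manifold of dimension $d$ with volume measure $\vol$. We
write $|h|_1$ for the Lipschitz constant of $h:M\to\R$ and $\|h\|_\Lip:=\|h\|_\infty+|h|_1$. The open
$\delta$-neighbourhood of a set $E$ is denoted by $E^\delta$. On $M^q$ it refers to the maximum metric.

\begin{definition}\label{def:sys}
Let $T:M\to M$ be of class $C^{1+\alpha}$, $0<\alpha\le1$, and let $\mu$ be a $T$-invariant probability
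measure whose density with respect to $\vol$ is bounded away from $0$ and $\infty$. We call $(M,T,\mu)$
an \emph{exponentially mixing smooth system} if there are $b,c>0$ such that
\begin{equation}\label{EM}
\Bigl|\int g\cdot(h\circ T^n)\,d\mu-\int g\,d\mu\int h\,d\mu\Bigr|\le c\,e^{-bn}\|g\|_\Lip\|h\|_\Lip
\end{equation}
for all $n\ge0$ and all Lipschitz functions $g,h$.
\end{definition}

By interpolation it suffices to know \eqref{EM} for $C^r$ functions with some finite $r$, see
\cite{DKR}. Unless we say otherwise, such a system is fixed. The letter $C$ denotes constants that
depend only on the system and on the parameters indicated.

\begin{example}
The definition covers smooth expanding maps and volume-preserving Anosov diffeomorphisms \cite{Bow},
ergodic automorphisms of tori and nilmanifolds \cite{GS}, time-one maps of smooth contact Anosov flows
\cite{Liv}, and the exponentially mixing skew products in \cite{DKR}. Zero Lyapunov exponents are
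allowed. It does not cover billiards, which have singularities, or attractors with a singular invariant
measure.
\end{example}

If $T$ is invertible, then $h$ is a function of $T^n$, and $h\circ T^n$ is a function of the initial
state. So $(T^n)$ is not $\mathcal C$-mixing in either direction of time, and it is not $\alpha$-mixing.

To allow for labels and observational noise, let $x$ have law $\mu$ and let $(\xi_i)_{i\ge0}$ be a
stationary $1$-dependent process that is independent of $x$. We observe
\[
Z_i:=(T^ix,\xi_i),\qquad 0\le i<n.
\]
An \emph{observable} is a bounded measurable function $h(x,\xi)$. We write $Ph:=\E h(Z_0)$ and
$|h|_1:=\sup_\xi|h(\cdot,\xi)|_1$.

We split the data into $N$ blocks of length $m$ and assume $n=mN$. For general $n\ge N$ one discards
fewer than $N$ observations, which affects only constants. Put
\[
H_j(h):=\frac1m\sum_{i=jm}^{(j+1)m-1}h(Z_i)\quad(0\le j<N),\qquad \sigma_m^2(h):=m\Var H_0(h).
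\]
Let $\Med_Nh$ be the median of $H_0(h),\dots,H_{N-1}(h)$. For even $N$ we take the midpoint of the two
central values, so that $\Med_N(-h)=-\Med_Nh$. This is the median-of-means estimator, see \cite{LM} for
its history.

\section{Bernstein- and Talagrand-type inequalities}\label{sec:ineq}

In the following theorems the number of blocks $N$ plays the role of the confidence parameter $\tau$.

\begin{theorem}\label{thm:bern}
For every exponentially mixing smooth system there is a constant $C$ with the following property. Let
$n=mN$, and let $h$ be an observable with $|h|_1\le A$, $\|h\|_\infty\le B$ and
$\Var h(Z_0)\le\sigma^2$. Put $\ell:=\log\bigl(en(1+A/B)\bigr)$. Then each of the inequalities
\begin{align}
|\Med_Nh-Ph|&\le C\sigma_m(h)\sqrt{\frac Nn}+Ae^{-n/N},\label{B1}\\
|\Med_Nh-Ph|&\le C\biggl(\sqrt{\frac{\sigma^2\ell N}{n}}+\frac{B\ell N}{n}\biggr)\label{B2}
\end{align}
holds with probability at least $1-e^{-N}$. If $h\ge0$, then so does
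\begin{equation}\label{B3}
Ph\le\frac2n\sum_{i=0}^{n-1}h(Z_i)+C\,\frac{B\ell N}{n}.
\end{equation}
\end{theorem}

By \eqref{EM}, $\sigma_m(h)\le C(A+B)$, and $\sigma_m^2(h)$ tends to the Green--Kubo variance as
$m\to\infty$. Thus \eqref{B1} is a Gaussian tail bound with the true variance and no logarithmic loss.
The logarithm in \eqref{B2} appears only when $\sigma_m(h)$ is estimated by the marginal variance.

For a class $\mathcal H$ of observables, let $H_1^*,\dots,H_N^*$ be independent copies of the process
$h\mapsto H_0(h)$, and let $\zeta_1,\dots,\zeta_N$ be independent random signs. Define
\[
\mathfrak R:=\E\sup_{h\in\mathcal H}\Bigl|\frac1N\sum_{j=1}^N\zeta_j\bigl(H_j^*(h)-Ph\bigr)\Bigr|,\qquad
\sigma_{\mathcal H}:=\sup_{h\in\mathcal H}\sigma_m(h).
\]
Up to a factor of two, $\mathfrak R$ is the expected uniform error of the empirical mean if the system
could be restarted independently in each block.

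\begin{theorem}\label{thm:tal}
For every $\eps\in(0,1]$ there is $C_\eps$ with the following property. Let $n=mN$, and let $\mathcal H$
be a countable, uniformly bounded class of observables with $|h|_1\le A$. With probability at least
$1-e^{-N}$, for every $h\in\mathcal H$ fewer than $\eps N$ blocks satisfy
\[
|H_j(h)-Ph|>C_\eps\Bigl(\mathfrak R+\sigma_{\mathcal H}\sqrt{N/n}\Bigr)+Ae^{-n/N}.
\]
In particular, for $\eps=1/2$ the right-hand side bounds $\sup_{h\in\mathcal H}|\Med_Nh-Ph|$.
\end{theorem}

Both theorems are consequences of the next one. For $J\subset\{0,\dots,N-1\}$ we write
$x_J:=(T^{jm}x)_{j\in J}$.

\begin{theorem}[Comparison with an independent sample]\label{thm:comp}
For all $\eps\in(0,1]$ and $\lambda\ge1$ there are $\rho\in(0,\eps]$ and $C\ge1$ such that the following
holds for all $m,N\ge1$, with $q:=\lceil\rho N\rceil$ and $\delta:=e^{-\lambda m}$. Let a set
$\mathcal A_J\subset M^q$ be given for each $J\subset\{0,\dots,N-1\}$ with $|J|=q$. Let $\Omega$ be the
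set of all $x\in M$ for which there is $J_0\subset\{0,\dots,N-1\}$ with $|J_0|\ge\eps N$ and
\[
x_J\in\mathcal A_J\quad\text{for all }J\subset J_0\text{ with }|J|=q.
\]
Then the outer measure of $\Omega$ satisfies
\[
\mu(\Omega)\le C^N\max_J\mu^{\otimes q}\bigl(\mathcal A_J^\delta\bigr).
\]
\end{theorem}

This takes the place of the independent block technique for $\beta$-mixing processes \cite{Yu}. The
essential point is that $\rho$ and $C$ do not depend on $m$. The loss is a constant per block, however
long the blocks are.

For ordinary averages we have the following weaker bound. It needs no assumption on the invariant
measure other than \eqref{EM}.

\begin{theorem}\label{thm:avg}
Let $T$ be a Lipschitz map of a compact metric space with an invariant probability measure $\mu$
satisfying \eqref{EM}. Then there are $\gamma,C>0$ such that, for all $h$ with $\|h\|_\Lip\le1$ and
$\int h\,d\mu=0$, all $n\ge1$ and all $t>0$,
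\[
\mu\Bigl(\Bigl|\sum_{i<n}h\circ T^i\Bigr|>t\sqrt n\Bigr)\le C\exp(-t^\gamma/C).
\]
In particular, all moments of the normalized Birkhoff sums are bounded in $n$.
\end{theorem}

We close this section by comparing these results with the closest earlier ones.

\begin{example}
For $\mathcal C$-mixing at an exponential rate, \cite{HS} bounds the ordinary average by the right-hand
side of \eqref{B2} with $(\log n)^2$ in place of $\ell$, once $n\gtrsim\sqrt{A/B}$. That result needs
no smooth structure, so neither theorem contains the other. The stretched exponential large deviation
bounds of \cite{AFLV} assume decay against all bounded test functions, which again rules out invertible
maps.
\end{example}

\begin{example}
Ordinary averages are sub-Gaussian for Young towers with exponential tails \cite{CG} and for
exponentially mixing diagonalizable translations on homogeneous spaces \cite{KM}. The constants there
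involve Lipschitz or Sobolev norms instead of the variance, and the proofs use the given structure.
\end{example}

\begin{example}
From exponential mixing alone one has the Bernoulli property \cite{DKR} and, for SRB measures, a central
limit theorem due to Castro. For singular measures the central limit theorem can fail, as Bassols
Cornudella and Castro have shown. See the introduction of \cite{MO} for both results. They are
asymptotic statements. Likewise, a large deviation bound for a fixed observable, which is the case of
bounded $m$ in Theorem~\ref{thm:tal}, says nothing about deviations of order $\sigma\sqrt{\tau/n}$.
\end{example}

\begin{example}
Medians of block averages have been analysed for $\beta$- and $\phi$-mixing data in \cite{LO} and for
$\alpha$-mixing data in \cite{LT}. Those arguments use the decoupling that the mixing coefficients
provide. For independent data, bounds like Theorem~\ref{thm:tal} are well known \cite{LM}.
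\end{example}

\section{Applications to Statistical Learning}\label{sec:learn}

\subsection{An oracle inequality}

Let the input $X$ and the label $Y$ be measurable functions of $Z$, and let $L$ be a loss. We write
$L\circ f:=L(X,Y,f(X))$ and $\mathcal R(f):=P(L\circ f)$, and we assume that a Bayes decision function
$f^*$ exists. Let $\mathcal F$ be a finite hypothesis set, typically a net of a larger one, and let
$\Upsilon:\mathcal F\to[0,\infty)$ be a regularizer. Put
$\mathcal E(f):=\Upsilon(f)+\mathcal R(f)-\mathcal R(f^*)$. We use the min-max version of regularized
risk minimization due to Lecu\'e and Lerasle \cite{LL}:
\begin{equation}\label{est}
\hat f\in\operatorname*{arg\,min}_{f\in\mathcal F}\,\max_{g\in\mathcal F}W(f,g),\qquad
W(f,g):=\Med_N(L\circ f-L\circ g)+\Upsilon(f)-\Upsilon(g).
\end{equation}

\begin{theorem}\label{thm:oracle}
Suppose that there are $A,V>0$ and $\vartheta\in[0,1]$ such that every $f\in\mathcal F$ satisfies
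$0\le L\circ f\le1$, $|L\circ f|_1\le A$ and
\[
P(L\circ f-L\circ f^*)^2\le V\bigl(\mathcal R(f)-\mathcal R(f^*)\bigr)^\vartheta .
\]
Let $\tau\ge1$, $\tau+\log|\mathcal F|\le N\le n$ and $\ell:=\log(en(1+A))$. Then, with probability at
least $1-e^{-\tau}$,
\[
\mathcal E(\hat f)\le3\min_{f\in\mathcal F}\mathcal E(f)
+C\Bigl(\frac{V\ell N}{n}\Bigr)^{\frac1{2-\vartheta}}+C\,\frac{\ell N}{n}.
\]
\end{theorem}

Apart from $\ell$ and the constants, this is the familiar bound for i.i.d.\ data. The estimator does not
need to know $T$, $\mu$, $b$ or $c$, and $f^*$ need not be regular.

\subsection{Forecasting of dynamical systems}

As in \cite{SA,HS}, we predict the next noisy observation from the present one. Let $\varphi:M\to\R^D$
be Lipschitz and $X_i:=\varphi(T^ix)+\omega_i$, where $(\omega_i)$ is bounded i.i.d.\ noise independent
of $x$. After scaling, all possible observations lie in $[0,1]^D$. Let $Y_i$ be a fixed coordinate of
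$X_{i+1}$. This is the setting of Section~\ref{sec:sys} with $\xi_i=(\omega_i,\omega_{i+1})$.

\begin{corollary}\label{cor:forecast}
Let $\beta\ge1$, and let $\Sigma$ be the set of $[0,1]$-valued functions in a ball of the H\"older space
$C^\beta([0,1]^D)$. Assume that $f^*=\E(Y_0\mid X_0=\cdot\,)$ has a version in $\Sigma$. Let
$\mathcal F\subset\Sigma$ be a minimal net for the supremum norm with mesh
$(\log n/n)^{\beta/(2\beta+D)}$. Use \eqref{est} with the least squares loss, $\Upsilon=0$ and
$N=\lceil\tau+\log|\mathcal F|\rceil$. If $n\ge2$, $\tau\ge1$ and $N\le n$, then with probability at
least $1-e^{-\tau}$
\[
\|\hat f-f^*\|^2_{L_2(P_X)}\le C\Bigl(\frac{\log n}{n}\Bigr)^{\frac{2\beta}{2\beta+D}}
+C\,\frac{\tau\log n}{n},
\]
where $C$ depends on the system, on $\varphi$ and on $\Sigma$.
\end{corollary}

Up to the logarithm, this is the minimax rate for regression from i.i.d.\ data
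\cite[Theorem~3.2]{GKKW}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:comp}}

We attach to each piece of orbit a subadditive measure of volume growth. If little growth is lost when
consecutive pieces are joined, a small random jump can be inserted into the orbit at bounded cost
(Lemmas~\ref{lem:lin} and~\ref{lem:vol}). After the jump, \eqref{EM} makes the system forget its whole
past (Lemma~\ref{lem:dec}). Where much growth is lost, we pass to subintervals and start again. Since
the total growth is bounded, this happens a bounded number of times on average (Lemma~\ref{lem:pack}).

Several ingredients have classical models. These are the volume lemma of Bowen and Ruelle \cite{Bow},
shadowing by a right inverse of the linearized orbit equation \cite{CLP}, and stopping time
decompositions with a Carleson packing condition \cite{DS}. Applying \eqref{EM} to exponentially small
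sets is central in \cite{DKR}, and exponentially small Bowen balls are used in \cite{BR}.

Fix the constants
\[
\Lambda:=d\log(3+\|DT\|_\infty),\qquad \theta:=\min\Bigl\{1,\frac b{8d+10}\Bigr\},\qquad
\kappa:=\frac{\alpha\theta}2.
\]
Then $\Lambda\ge1$, and $T$ is $e^\Lambda$-Lipschitz. For $x\in M$ put $x_j:=T^jx$,
$\sA_j:=e^{-\theta}DT(x_{j-1})$ and $\sA_{j,s}:=\sA_j\cdots\sA_{s+1}$, with $\sA_{s,s}:=I$. For integers
$0\le s\le j\le u$ define
\begin{gather*}
G(s,u):=\sum_{i=s}^u\sA_{i,s}^*\sA_{i,s},\qquad a(s,u):=\tfrac12\log\det G(s,u),\\
\Delta_x(s,j,u):=a(s,j)+a(j,u)-a(s,u).
\end{gather*}
Since $I\le G(s,u)\le(1+\|DT\|_\infty^2)^{u-s}I$, we have $0\le a(s,u)\le\Lambda(u-s)$. Moreover,
$a(s,u)$ is nondecreasing in $u$.

Let $\mathcal V:=\bigoplus_{j=0}^uT_{x_j}M$ with the $\ell_2$-norm, and define
$(\cL v)_j:=v_j-\sA_jv_{j-1}$ for $1\le j\le u$.

\begin{lemma}\label{lem:lin}
We have $0\le\Delta_x(s,j,u)\le\Lambda(u-j)$. For $1\le j\le u$ there is a linear map
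$R_j:T_{x_j}M\to\mathcal V$ with $\|R_j\|\le2^de^{\Delta_x(0,j,u)}$ such that $\cL R_jw$ has entry $w$ at
position $j$ and vanishes elsewhere.
\end{lemma}

\begin{proof}
The upper bound follows from $a(s,j)\le a(s,u)$. Put $P_-:=\sA_{j,s}G(s,j)^{-1}\sA_{j,s}^*$ and
$P_+:=G(j,u)^{-1}$. Both lie between $0$ and $I$. From
$G(s,u)=G(s,j)+\sA_{j,s}^*(G(j,u)-I)\sA_{j,s}$ we obtain
\[
\frac{\det G(s,u)}{\det G(s,j)}=\det\bigl(I+P_-(G(j,u)-I)\bigr)\le\det G(j,u),
\]
so $\Delta_x(s,j,u)\ge0$. The same quotient is at most
$\det(I+P_-G(j,u))=\det(P_-+P_+)\det G(j,u)$. Hence $\det(P_-+P_+)\ge e^{-2\Delta_x(s,j,u)}$. As
$P_-+P_+\le2I$, it follows that $\|(P_-+P_+)^{-1}\|\le2^{d-1}e^{2\Delta_x(s,j,u)}$.

Now let $s=0$. Given $w$, put $z:=(P_-+P_+)^{-1}w$ and $p:=-G(0,j)^{-1}\sA_{j,0}^*z$. Define $v=R_jw$
by $v_i:=\sA_{i,0}p$ for $i<j$ and $v_i:=\sA_{i,j}P_+z$ for $i\ge j$. Then $(\cL v)_j=P_+z+P_-z=w$, and
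the other entries of $\cL v$ vanish. Finally,
\[
\|v\|^2\le\langle G(0,j)p,p\rangle+\langle G(j,u)P_+z,P_+z\rangle=\langle(P_-+P_+)^{-1}w,w\rangle.
\qedhere
\]
\end{proof}

For integers $u\ge0$ and $t\ge1$ we call $x$ \emph{$(u,t)$-good} if
\[
\Delta_x(0,j,u)\le\kappa(u+t-j)\qquad\text{for all }0\le j\le u.
\]
Put $r_j:=e^{-\theta(u+t-j)}$ and define a metric on $M^{u+1}$ by
\[
D_{u,t}(y,z)^2:=\sum_{j=0}^ur_j^{-2}\dist(y_j,z_j)^2 .
\]
In this metric we identify a point of $M$ with its orbit. If $k:=u-t\ge1$, put $\eta:=e^{-4\theta t}$,
and let $\nu_{u,t}$ be the image of the measure
$\eta^{-d}\mathbf 1\{\dist(z,T^ky)<\eta\}\,d\vol(y)\,d\vol(z)$ under
\[
(y,z)\mapsto(y,Ty,\dots,T^{k-1}y,\,z,Tz,\dots,T^tz).
\]
So $\nu_{u,t}$ describes orbits with one random jump, of size at most $\eta$, at time $k$.

\begin{lemma}\label{lem:vol}
There are $t_0$ and $C$ such that, if $u>t\ge t_0$ and $x$ is $(u,t)$-good, then
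\[
\vol\{y\in M:D_{u,t}(y,x)<2\}\le C\,\nu_{u,t}\{y\in M^{u+1}:D_{u,t}(y,x)<\tfrac12\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B_\varrho$ be the open ball of radius $\varrho$ about $0$ in $\mathcal V$. We use the
coordinates $y_j=\exp_{x_j}(r_jv_j)$ for $v\in\mathcal B_2$. For large $t_0$ they are well defined, and
$D_{u,t}(y,x)=\|v\|$. Since $r_{j-1}/r_j=e^{-\theta}$, the step of $T$ from time $j-1$ to time $j$ reads
$\sA_j+g_j$, where $g_j(0)=0$ and $\|Dg_j\|\le Cr_j^\alpha$. Put
\[
\Psi(v):=\bigl(v_j-\sA_jv_{j-1}-g_j(v_{j-1})\bigr)_{1\le j\le u},\qquad
\Phi(v):=v-\sum_{j=1}^uR_jg_j(v_{j-1}).
\]
Orbits correspond to $\Psi(v)=0$, and we have $\cL\Phi=\Psi$.

Goodness and Lemma~\ref{lem:lin} give $\|R_j\|\le2^dr_j^{-\alpha/2}$. So $D\Phi-I$ is a sum of operators
of rank at most $d$ and norm at most $Cr_j^{\alpha/2}$. Its trace norm is therefore at most
$Ce^{-\alpha\theta t/2}$, independently of $u$, and this is at most $\frac12$ for large $t_0$. It
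follows that $\Phi$ is a diffeomorphism of $\mathcal B_2$ onto its image, with
\[
\tfrac12\le\det D\Phi\le2,\qquad \Phi(\mathcal B_2)\subset\mathcal B_3,\qquad
\Phi(\mathcal B_{1/2})\supset\mathcal B_{1/4}.
\]
The last inclusion is a consequence of the contraction principle.

The maps $\Pi(v):=(v_0,\Psi(v))$ and $\Pi_0(v):=(v_0,\cL v)$ are injective, and their derivatives are
triangular with determinant one. The map $\Pi_0\circ\Phi\circ\Pi^{-1}$ does not change the second
component $w$. So its restriction to each slice $w=\mathrm{const}$ has Jacobian in $[\frac12,2]$. This
restriction maps
\[
S(w,\varrho):=\{v_0:v\in\mathcal B_\varrho,\ \Psi(v)=w\}\quad\text{onto}\quad
\{v_0:v\in\Phi(\mathcal B_\varrho),\ \cL v=w\}.
\]
The solutions of $\cL v=w$ are $\sum_jR_jw_j+(\sA_{j,0}p)_{0\le j\le u}$ with $p\in T_xM$, and the
second summand has norm $\langle G(0,u)p,p\rangle^{1/2}$. For the $d$-dimensional volumes we conclude
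that
\begin{equation}\label{slices}
|S(0,2)|\le Ce^{-a(0,u)},\qquad
|S(w,\tfrac12)|\ge C^{-1}e^{-a(0,u)}\quad\text{if }\Bigl\|\sum_jR_jw_j\Bigr\|\le\tfrac18 .
\end{equation}
In particular, the left-hand side in the lemma is at most $Cr_0^de^{-a(0,u)}$.

Now let $w$ be supported at position $k$, with $|w_k|<\eta/(2r_k)$. Since $r_k=e^{-2\theta t}$, we have
$\|R_kw_k\|\le2^de^{-\theta t}\le\frac18$ for large $t_0$. The solutions of $\Psi(v)=w$ in
$\mathcal B_{1/2}$ are orbits with one jump at time $k$, of size less than $\eta$. For fixed $v_0$ the
map $w_k\mapsto v_k$ is a translation. By \eqref{slices}, the $\nu_{u,t}$-measure in the lemma is thus at
least
\[
C^{-1}\eta^{-d}\,r_0^d\,r_k^d\,(\eta/r_k)^d\,e^{-a(0,u)}=C^{-1}r_0^de^{-a(0,u)}.\qedhere
\]
\end{proof}

The next lemma is the only place in this subsection where \eqref{EM} is used.

\begin{lemma}\label{lem:dec}
There is $C_*\ge1$ with the following property. Let $0\le u_1<\dots<u_p$ and $t_1,\dots,t_p\ge t_0$
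satisfy $u_i-u_{i-1}\ge t_i+t_{i-1}$ for $i\ge2$. Let $E\subset M$ be a nonempty set whose points are
$(u_i,t_i)$-good for all $i$. Then
\[
\mu\{y:D_{u_p,t_p}(y,E)<1\}\le\prod_{i=1}^pC_*\Bigl(\mu\bigl((T^{u_i}E)^{2e^{-\theta t_i}}\bigr)
+e^{-bt_i/2}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $U_i:=\{y\in M:D_{u_i,t_i}(y,E)<1\}$. Since $T^{u_1}U_1\subset(T^{u_1}E)^{e^{-\theta t_1}}$,
invariance bounds $\mu(U_1)$ by the first factor.

Let $i\ge2$, and write $u:=u_i$, $t:=t_i$, $r:=e^{-\theta t}$ and $F:=T^uE$. Note that $k=u-t>u_{i-1}$.
Choose a maximal subset of $E$ whose points have mutual $D_{u,t}$-distances at least $1$. The balls of
radius $2$ about these points cover $U_i$. The open balls of radius $\frac12$ about them in $M^{u+1}$
are disjoint. If $O$ denotes the union of the latter, Lemma~\ref{lem:vol} gives
$\vol(U_i)\le C\nu_{u,t}(O)$.

Suppose that $(y,\dots,T^{k-1}y,z,\dots,T^tz)\in O$. Then $T^tz\in F^r$. Also $y\in U_{i-1}$, because
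$k>u_{i-1}$ and the weights of $D_{u,t}$ are larger than those of $D_{u_{i-1},t_{i-1}}$. Therefore
\[
\nu_{u,t}(O)\le\vol(U_{i-1})\,\sup_{z_0\in M}\eta^{-d}\vol\bigl(\{z_0\}^\eta\cap T^{-t}F^r\bigr).
\]
Take $g,h:M\to[0,1]$ that equal $1$ on $\{z_0\}^\eta$ and $F^r$, vanish outside $\{z_0\}^{2\eta}$ and
$F^{2r}$, and have Lipschitz norms at most $2/\eta$ and $2/r$, respectively. By \eqref{EM} and the bounds
on the density of $\mu$, the supremum is at most
\[
C\bigl(\mu(F^{2r})+\eta^{-d-1}r^{-1}e^{-bt}\bigr)\le C\bigl(\mu(F^{2r})+e^{-bt/2}\bigr),
\]
since $(4d+5)\theta\le b/2$. As $\mu$ and $\vol$ are comparable, the claim follows by induction on $i$.
\end{proof}

We now decompose time. Given $\lambda$, fix an integer $K\ge t_0$ with
\begin{equation}\label{K}
\kappa K\ge16\Lambda,\qquad \theta K\ge\max\{\lambda,2\Lambda+4\},\qquad bK\ge2d\lambda.
\end{equation}
Let $N'$ be the power of two with $N\le N'<2N$. A \emph{dyadic interval} is an interval
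$Q=[i2^hm,(i+1)2^hm)\subset[0,mN')$ with integers $i,h\ge0$. We denote its endpoints by $u_Q<u_Q'$ and
put $a(Q):=a(u_Q,u_Q')$. We call $Q$ \emph{elementary} if $|Q|=m$.

Fix $x\in M$ and a non-elementary dyadic interval $I$. A dyadic interval $Q\subset I$ is
\begin{itemize}
\item \emph{good in $I$} if $T^{u_I}x$ is $(u_Q-u_I,K|Q|)$-good, that is, if
$\Delta_x(u_I,j,u_Q)\le\kappa(u_Q-j+K|Q|)$ for all $u_I\le j\le u_Q$;
\item \emph{heavy in $I$} if it is not elementary and one of its two halves is not good in $I$.
\end{itemize}
By Lemma~\ref{lem:lin} and \eqref{K}, $I$ is not heavy in $I$. The \emph{children} of $I$ are the
maximal dyadic subintervals that are elementary or heavy in $I$. They partition $I$ and have length at
most $|I|/2$. Each child is good in $I$, since the dyadic interval of which it is a half is not heavy.
Starting from the root $[0,mN')$ and taking children repeatedly, we obtain a tree $\mathcal T(x)$. Its
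leaves are the elementary intervals, and we identify the leaf $[jm,(j+1)m)$ with $j$.

\begin{lemma}\label{lem:pack}
There is $C_0$, depending only on $\Lambda/\kappa$, such that
$\sum_{Q\in\mathcal T(x)}|Q|\le C_0mN'$ for every $x\in M$.
\end{lemma}

\begin{proof}
Fix a non-elementary node $I$ and put $s:=u_I$. For a child $Q$ of $I$ let
\[
\Gamma(Q):=\Delta_x(s,u_Q,u_Q')=a(Q)-\bigl(a(s,u_Q')-a(s,u_Q)\bigr)\ge0.
\]
The sum of these numbers over all children is $\Gamma_I:=\sum_Qa(Q)-a(I)$. We claim that the
non-elementary children of $I$ have total length at most $(1+4\Lambda/\kappa)(4/\kappa)\Gamma_I$.

Let $Q$ be such a child. It is heavy, so there are $u\in Q$ and $j\in[s,u]$ with
\[
\Delta_x(s,j,u)>\kappa(u-j+K|Q|/2).
\]
Lemma~\ref{lem:lin} and \eqref{K} force $u-j>|Q|$. So the child $Q^-$ that contains $j$ lies to the left
of $Q$. Let $j'$ be its right endpoint. We have $\Delta_x(s,j,u)=a(j,u)-(a(s,u)-a(s,j))$. Subadditivity
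of $a$ and monotonicity of $a(s,\cdot)$ thus give
\begin{align*}
\Delta_x(s,j,u)&\le a(j,j')+\sum_{Q'\subset[j',u_Q)}a(Q')+a(u_Q,u)-\bigl(a(s,u_Q)-a(s,j')\bigr)\\
&\le\Lambda|Q^-|+\Lambda|Q|+\sum_{Q'\subset[j',u_Q)}\Gamma(Q'),
\end{align*}
where $Q'$ runs over children of $I$. Put $\widehat Q:=[j,u+K|Q|/4)$, which contains $Q$. Since
$\kappa K/4\ge\Lambda$, the last two displays imply
\[
\kappa|\widehat Q|<\Lambda|Q^-|+\sum_{Q'\subset\widehat Q}\Gamma(Q').
\]

Call $Q$ \emph{primary} if the last sum exceeds $\kappa|\widehat Q|/2$. A finite family of intervals has a
subfamily with the same union that covers no point more than twice. Applying this to the intervals
$\widehat Q$, we see that the primary children have total length at most $(4/\kappa)\Gamma_I$.

If $Q$ is not primary, then $K|Q|/4\le|\widehat Q|<(2\Lambda/\kappa)|Q^-|$. By \eqref{K} this gives
$|Q^-|\ge2|Q|$, so $Q^-$ is not elementary. It also gives
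$u_Q'\le u_{Q^-}'+(2\Lambda/\kappa)|Q^-|$. We repeat the step $Q\mapsto Q^-$ until we reach a primary
child $Q^\circ$. The lengths at least double at each step, so
\[
Q\subset\bigl[u_{Q^\circ},\,u'_{Q^\circ}+(4\Lambda/\kappa)|Q^\circ|\bigr].
\]
This proves the claim.

The sum of $\Gamma_I$ over all non-elementary nodes telescopes to the sum of $a$ over the leaves minus
its value at the root. This is at most $\Lambda mN'$. The root and the leaves have total length at most
$2mN'$, and the lemma follows.
\end{proof}

Put $Q^*:=(u_Q-K|Q|,u_Q+K|Q|)$. A set $J$ of leaves is \emph{separated} in a tree if, for every node
$I$, the intervals $Q^*$ are pairwise disjoint as $Q$ runs over the children of $I$ that contain a leaf
from $J$. Subsets of separated sets are separated.

\begin{lemma}\label{lem:sel}
For every $\eps\in(0,1]$ there is $\rho\in(0,\eps]$, independent of $x$, $m$ and $N$, such that every set
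$J_0$ of at least $\eps N'$ leaves has a subset of at least $\rho N'$ leaves that is separated in
$\mathcal T(x)$.
\end{lemma}

\begin{proof}
Let the root have depth $0$. By Lemma~\ref{lem:pack}, the depths of the leaves add up to at most
$C_0N'$. Put $\bar g:=\lceil2C_0/\eps\rceil$. The set $J_1$ of leaves in $J_0$ with depth at most
$\bar g$ has at least $\eps N'/2$ elements. Call a node of depth $g$ \emph{rich} if at least a fraction
$\eps2^{-g-1}$ of its leaves lies in $J_1$. The root is rich, rich nodes have depth at most $\bar g$, and
rich leaves belong to $J_1$.

Let $I$ be a rich non-elementary node of depth $g$. Its children that are not rich contain at most
$\eps2^{-g-2}|I|/m$ leaves from $J_1$. So the rich children have total length at least
$\eps2^{-g-2}|I|\ge\eps2^{-\bar g-1}|I|$. By Vitali's covering lemma we can select rich children $Q$ such
that the $Q^*$ are disjoint and their threefold dilates cover all rich children. The selected children
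have total length at least $\rho_1|I|$, where $\rho_1:=\eps2^{-\bar g-1}/(6K)$. Selecting in this way
from the root downwards, we reach a separated subset of $J_1$ with at least $\rho_1^{\bar g}N'$
elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\rho$ be the constant of Lemma~\ref{lem:sel} for $\eps/2$. Fix a tree $\mathcal T$, a set $J$ of $q$
leaves that is separated in $\mathcal T$, and points $z_j\in M$ for $j\in J$. Let
\[
E:=\{x:\mathcal T(x)=\mathcal T\text{ and }\dist(T^{jm}x,z_j)<\delta\text{ for all }j\in J\},
\]
and assume that $E$ is not empty. For a node $Q$ containing $k(Q)\ge1$ leaves from $J$, let $w(Q)$ be the
number of nodes contained in $Q$, including $Q$. We claim that, for a constant $C_1\ge2C_*$,
\begin{equation}\label{ind}
\pi(Q):=\mu\bigl((T^{u_Q}E)^{2e^{-\theta K|Q|}}\bigr)\le C_1^{2w(Q)-1}\delta^{dk(Q)}.
\end{equation}

If $Q$ is a leaf, the neighbourhood in \eqref{ind} lies in a ball of radius $3\delta$, because
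$\theta K\ge\lambda$. So \eqref{ind} holds if $C_1$ is large enough.

Next let $I$ be a non-elementary node with $k(I)\ge1$. Assume \eqref{ind} for its children
$Q_1,\dots,Q_p$ that contain leaves from $J$, listed from left to right. Put $u_i:=u_{Q_i}-u_I$ and
$t_i:=K|Q_i|$. Since children are good and $J$ is separated, Lemma~\ref{lem:dec} applies to the set
$T^{u_I}E$. We have $u_p<|I|$, $t_p\le K|I|/2$ and $\theta\le\Lambda$. Hence
$\dist(y,y')<2e^{-\theta K|I|}$ implies
\[
D_{u_p,t_p}(y,y')\le|I|^{1/2}e^{\Lambda|I|}e^{\theta K|I|/2}\cdot2e^{-\theta K|I|}
\le2|I|^{1/2}e^{-2|I|}<1.
\]
So the set estimated in Lemma~\ref{lem:dec} contains the neighbourhood that defines $\pi(I)$. Moreover,
$e^{-bK|Q_i|/2}\le\delta^{d|Q_i|/m}\le\delta^{dk(Q_i)}$ by \eqref{K}. We obtain
\[
\pi(I)\le\prod_{i=1}^pC_*\bigl(\pi(Q_i)+\delta^{dk(Q_i)}\bigr)
\le\prod_{i=1}^pC_1^{2w(Q_i)}\delta^{dk(Q_i)}\le C_1^{2w(I)-1}\delta^{dk(I)}.
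\]
This proves \eqref{ind}. There are fewer than $4N$ dyadic intervals, so at the root \eqref{ind} shows
that $E$ has outer measure at most $C_1^{8N}\delta^{dq}$.

Let $\mathcal N$ be a maximal $\delta/2$-separated subset of $M$. If $x\in\Omega$, then
Lemma~\ref{lem:sel} gives a set $J$ with $|J|=q$ that is separated in $\mathcal T(x)$ and satisfies
$x_J\in\mathcal A_J$. Thus $x$ lies in one of the sets $E$, with a point
$z=(z_j)\in\mathcal N^q\cap\mathcal A_J^{\delta/2}$. The balls of radius $\delta/4$ about such points $z$
are disjoint, lie in $\mathcal A_J^\delta$, and have $\mu^{\otimes q}$-measure at least
$(\delta^d/C)^q$. For each $J$ there are therefore at most
$C^q\delta^{-dq}\mu^{\otimes q}(\mathcal A_J^\delta)$ of them. Finally, there are at most $2^{4N}$ trees
and at most $2^N$ sets $J$. Summing the bounds for the sets $E$ proves the theorem.
\end{proof}

\subsection{Remaining proofs of Section~\ref{sec:ineq}}

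Put $\chi(v):=\min\{1,(|v|-1)_+\}$. This function is $1$-Lipschitz, vanishes for $|v|\le1$, and equals
$1$ for $|v|\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:tal}]
We use Theorem~\ref{thm:comp} with $\eps/2$ and $\lambda:=\Lambda+1$. Let
$r:=K_1(\mathfrak R+\sigma_{\mathcal H}/\sqrt m)$, where $K_1\ge1$ is chosen below. If $r=0$, all
$H_j(h)$ equal $Ph$ almost surely, so we assume $r>0$.

Fix the sequence $\xi$ and put $F_{h,j}(y):=m^{-1}\sum_{i<m}h(T^iy,\xi_{jm+i})-Ph$. Then
$H_j(h)-Ph=F_{h,j}(T^{jm}x)$ and $|F_{h,j}|_1\le Ae^{\Lambda m}$. If all elements of $J$ have the same
parity, let
\[
\mathcal A_J:=\bigl\{(y_j)_{j\in J}:\text{there is }h\in\mathcal H\text{ with }
|F_{h,j}(y_j)|>2r+Ae^{-m}\text{ for all }j\in J\bigr\}.
\]
Otherwise let $\mathcal A_J:=\emptyset$. If, for some $h$, at least $\eps N$ blocks deviate by more than
$2r+Ae^{-m}$, then at least $\eps N/2$ of them have the same parity, and so $x\in\Omega$. On
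$\mathcal A_J^\delta$ the defining condition of $\mathcal A_J$ holds with threshold $2r$.

We bound the maximum in Theorem~\ref{thm:comp} by the sum over $J$ and integrate over $\xi$. Blocks of
$\xi$ with indices of the same parity are independent. So the probability of the exceptional event is at
most
\begin{equation}\label{red}
(2C)^N\,\mathbb P(S\ge q),\qquad S:=\sup_{h\in\mathcal H}\sum_{j=1}^q\chi\bigl((H_j^*(h)-Ph)/r\bigr).
\end{equation}

It remains to treat independent blocks, which is standard \cite{LM}. Chebyshev's inequality,
symmetrization and the contraction principle \cite[Chapter~11]{BLM} give
\[
\E S\le\frac{q\sigma_{\mathcal H}^2}{mr^2}+\frac{2N\mathfrak R}{r}\le\frac{3q}{\rho K_1}.
\]
As a supremum of sums of independent $[0,1]$-valued variables, $S$ is self-bounding. Hence
$\log\E e^{sS}\le(e^s-1)\E S$ for all $s\ge0$, see \cite[Theorem~6.12]{BLM}. For $K_1\ge3e/\rho$ we take
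$e^s=\rho K_1/3$ and find
\[
\mathbb P(S\ge q)\le\Bigl(\frac{3e}{\rho K_1}\Bigr)^q\le\Bigl(\frac{3e}{\rho K_1}\Bigr)^{\rho N}.
\]
If $K_1$ is large, depending only on $\rho$ and $C$, then \eqref{red} is at most $e^{-N}$. This proves
the first assertion with $C_\eps:=2K_1$. If fewer than $N/2$ numbers lie outside an interval, their
median lies inside it, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
For $\mathcal H=\{h\}$ we have $\mathfrak R\le\sigma_m(h)/\sqrt n$, so \eqref{B1} follows from
Theorem~\ref{thm:tal}.

Let $c_k$ be the covariance of $h(Z_0)$ and $h(Z_k)$, so that $|c_k|\le\sigma^2$. For $k\ge2$ it is the
covariance of $\bar h$ and $\bar h\circ T^k$, where $\bar h(y):=\E h(y,\xi_0)$. Thus
$|c_k|\le c(A+B)^2e^{-bk}$. Splitting the sum at $k=\lceil2\ell/b\rceil+1$ yields
\[
\sigma_m^2(h)\le2\sum_{k\ge0}|c_k|\le C(\ell\sigma^2+B^2/n^2).
\]
If $m\ge2\ell$, then $Ae^{-m}\le Be^{-m/2}\le B/m$. If $m<2\ell$, then every block satisfies
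$|H_j(h)-Ph|\le2B\le4B\ell/m$. We apply Theorem~\ref{thm:tal} with $\eps=\frac14$. In both cases, with
probability at least $1-e^{-N}$, more than $3N/4$ blocks satisfy
\[
|H_j(h)-Ph|\le C\bigl(\sqrt{\sigma^2\ell/m}+B\ell/m\bigr).
\]
This implies \eqref{B2}. If $h\ge0$, we may take $\sigma^2=B\,Ph$. These blocks then satisfy
$H_j(h)\ge\frac23Ph-CB\ell/m$, and the others are nonnegative. Averaging over $j$ gives \eqref{B3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
We use a squaring argument in the spirit of the Hoffmann-J\o rgensen inequality. The constants in this
proof are unrelated to those above. Let $T$ be $e^\Lambda$-Lipschitz with $\Lambda\ge1$, and write
$S_n:=\sum_{i<n}h\circ T^i$. Choose an integer $K\ge1$ with $bK/2\ge8\Lambda+1$. Put $N:=32K^2$, define
$\gamma$ by $N^\gamma=2$, and let
\[
F(t):=\frac1{3N^2}\exp\bigl(-(t/t_0)^\gamma\bigr).
\]
Choose $C_2\ge N$ such that $NF(2t)\le F(t)/3$ for $t\ge C_2t_0$. This choice does not depend on $t_0$.
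By \eqref{EM}, $\int S_n^2\,d\mu\le Cn$. So we can fix $t_0\ge1$ such that Chebyshev's inequality gives
\begin{equation}\label{tail}
\mu(|S_n|>t\sqrt n)\le F(t)
\end{equation}
for all $n$ and $t_0\le t\le C_2t_0$, and such that $4cN^2e^{-t^2/N}\le F(t)/3$ for all $t\ge t_0$. We
prove \eqref{tail} for all $t\ge t_0$ by induction on $n$, which implies the theorem.

Since $|S_n|\le n$, we may assume $C_2t_0<t<\sqrt n$. Split $\{0,\dots,n-1\}$ into $N$ consecutive blocks
with lengths between $n/(2N)$ and $2n/N$. Call a block \emph{large} if its sum exceeds $t\sqrt n/(2N)$ in
absolute value. If $|S_n|>t\sqrt n$, the large blocks contribute more than $t\sqrt n/2$, and one of two
cases occurs.

In the first case, all large blocks lie among $K$ consecutive ones. Then some block, of length $k$ say,
has a sum of absolute value greater than $t\sqrt n/(2K)\ge2t\sqrt k$. By induction, this has probability
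at most $NF(2t)\le F(t)/3$.

In the second case, two large blocks have indices that differ by at least $K$. Their starting times then
differ by at least $Kn/(2N)$. For a block of length $k$, the function $\chi(4NS_k/(t\sqrt n))$ dominates
the indicator of being large and vanishes unless $|S_k|>(t/N)\sqrt k$. Its mean is thus at most
$F(t/N)$, and its Lipschitz norm is at most $2e^{4\Lambda n/N}$. By \eqref{EM}, the second case has
probability at most
\[
N^2\bigl(F(t/N)^2+4c\,e^{-n/N}\bigr)\le\tfrac13F(t)+4cN^2e^{-t^2/N}\le\tfrac23F(t).\qedhere
\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:learn}}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $f_0$ minimize $\mathcal E$ on $\mathcal F$, and put $h_f:=L\circ f-L\circ f_0$. Then
$\|h_f\|_\infty\le1$, $|h_f|_1\le2A$ and $Ph_f^2\le4V\mathcal E(f)^\vartheta$. We apply \eqref{B2}, a union
bound and Young's inequality. With probability at least $1-|\mathcal F|e^{-N}\ge1-e^{-\tau}$, all
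$f\in\mathcal F$ satisfy
\[
\bigl|W(f,f_0)-\mathcal E(f)+\mathcal E(f_0)\bigr|\le\tfrac12\mathcal E(f)+r,\qquad
r:=C\Bigl(\frac{V\ell N}n\Bigr)^{\frac1{2-\vartheta}}+C\,\frac{\ell N}n.
\]
On this event $W(f_0,g)=-W(g,f_0)\le\frac12\mathcal E(f_0)+r$ for all $g\in\mathcal F$. The definition of
$\hat f$ now gives
\[
\tfrac12\mathcal E(\hat f)-\mathcal E(f_0)-r\le W(\hat f,f_0)\le\max_gW(f_0,g)
\le\tfrac12\mathcal E(f_0)+r,
\]
that is, $\mathcal E(\hat f)\le3\mathcal E(f_0)+4r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forecast}]
For the least squares loss, $\mathcal E(f)=\|f-f^*\|^2_{L_2(P_X)}$, and the variance bound holds with
$V=4$ and $\vartheta=1$. Since $\beta\ge1$, the constants $|L\circ f|_1$ are bounded uniformly on
$\Sigma$, so $\ell\le C\log n$. A minimal net of mesh $s$ satisfies $\min_{\mathcal F}\mathcal E\le s^2$
and $\log|\mathcal F|\le Cs^{-D/\beta}$, see \cite{KT}. Theorem~\ref{thm:oracle} therefore bounds
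$\mathcal E(\hat f)$ by $3s^2+C(\tau+s^{-D/\beta})\log n/n$. Inserting the chosen mesh finishes the proof.
\end{proof}

\end{document}
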